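\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gaussian zero counts in annuli: exact law and optimal rates]
{Exact radial law and optimal normal approximation for Gaussian zero counts in annuli}
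\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a joint central limit theorem of optimal order for the zeros of
the weighted Szeg\H{o} Gaussian analytic function in an annulus. For
the counts in $d$ disjoint, relatively compact Borel sets, the
convex-set and Wasserstein distances to the normal law are comparable
to $1/(1+\sigma)$, where $\sigma^2$ is the least eigenvalue of the
covariance matrix. A local limit theorem holds as well. The constants
depend only on $d$, and not on the sets, the inner radius or the
weight. For the two boundary counts of Zhu and Guo, the exponents
$1/4$ and $1/6$ become the sharp exponent $1/2$. We also find the exact
law of the moduli of the zeros, which gives the representation sought
by Katori and Shirai. They are the zero moduli of two independent disk
fields, folded into the annulus, and one further modulus that is an
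explicit function of the others. The proofs combine an elliptic form of
Borchardt's identity with uniform bounds for Toeplitz-type determinants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $q\in(0,1)$ and $r>0$, and let $(\xi_k)_{k\in\Z}$ be independent
standard complex Gaussian variables. The Laurent series
\[
 F(z)=\sum_{k\in\Z}\frac{\xi_kz^k}{\sqrt{1+rq^{2k}}},
 \qquad z\in\A=\{q<|z|<1\},
\]
is the weighted Szeg\H{o} Gaussian analytic function of Katori and
Shirai \cite{KS}. The weight $r=q$ is called self-dual. We write $Z(B)$
for the number of zeros of $F$ in $B$, and $Z(f)=\sum_{F(z)=0}f(z)$.

Peres and Vir\'ag \cite[Theorem~2]{PV} showed that the zeros of the
disk series $\sum_{k\ge0}\xi_kz^k$ have squared moduli distributed as
the set $\{e^{-E_k/k}\}_{k\ge1}$, where the $E_k$ are independent
exponential variables of mean one. The count in $\{|z|<t\}$ is thus a
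sum of independent Bernoulli variables, with mean and variance
\[
 m(t)=\frac{t^2}{1-t^2},\qquad v(t)=\frac{t^2}{1-t^4}.
\]
Katori and Shirai \cite[Section~4, item~(7)]{KS} raised two problems
about the self-dual counts
\[
 N_-(s)=Z\{s<|z|<\sqrt q\},\qquad N_+(t)=Z\{\sqrt q<|z|<t\}:
\]
to find a useful representation, and to prove a simultaneous central
limit theorem as $s\downarrow q$ and $t\uparrow1$.

Zhu and Guo \cite[Theorem~1.1]{ZG} solved the second problem. For
fixed $q$ and $r=q$ they show that
\begin{equation}\label{eq:Y}
 Y=\left(\frac{N_-(s)-m(q/s)}{\sqrt{v(q/s)}},
         \frac{N_+(t)-m(t)}{\sqrt{v(t)}}\right)
 \Longrightarrow\mathcal N(0,I_2).
\end{equation}
Put $\eta=\max\{1-q^2/s^2,\,1-t^2\}$. With exact marginal
normalization, their error bounds are $O_q(\eta^{1/4})$ in Wasserstein
distance and $O_q(\eta^{1/6})$ over rectangles
\cite[Proposition~6.1]{ZG}. By a separate argument they obtain a
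Gaussian limit, without a rate, for concentric bands as $q\uparrow1$
\cite[Theorem~1.3]{ZG}.

Our first theorem gives the exact order of the error for every inner
radius and every weight, and for sets with no symmetry or regularity.
Let $G$ be a standard Gaussian vector in $\R^d$, and set
\[
 d_{\mathcal C}(X)=\sup_{A\text{ convex Borel}}|\Prob(X\in A)-\Prob(G\in A)|,
 \qquad
 d_W(X)=\sup_{\operatorname{Lip}(h)\le1}|\E h(X)-\E h(G)|.
\]

\begin{theorem}[Uniform joint limit theorem]\label{thm:main}
For each $d\ge1$ there are positive constants $c_d,C_d$ with the
following property. Let $q\in(0,1)$ and $r>0$, and let
$B_1,\dots,B_d$ be disjoint, relatively compact Borel subsets of $\A$.
Suppose that the covariance matrix $\Sigma$ of
$N=(Z(B_1),\dots,Z(B_d))$ has least eigenvalue $\sigma^2>0$, and put
$X=\Sigma^{-1/2}(N-\E N)$.
\begin{enumerate}
\item[(i)] Both $d_{\mathcal C}(X)$ and $d_W(X)$ lie between
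$c_d/(1+\sigma)$ and $C_d/(1+\sigma)$.
\item[(ii)] Let $\ell\in\Z^d$ and $y=\Sigma^{-1/2}(\ell-\E N)$. If
$\sigma\ge C_d$ and $|y|\le c_d\sigma$, then
\[
 \Prob(N=\ell)=\frac{\exp(-|y|^2/2+\epsilon)}{\sqrt{(2\pi)^d\det\Sigma}},
 \qquad |\epsilon|\le C_d\,\frac{1+|y|^3}{\sigma}.
\]
\item[(iii)] If $f$ is a real bounded Borel function with compact
support in $\A$ and $\Var Z(f)>0$, then
\[
 d_{\mathcal C}\left(\frac{Z(f)-\E Z(f)}{\sqrt{\Var Z(f)}}\right)
 \le C_1\frac{\|f\|_\infty}{\sqrt{\Var Z(f)}}.
\]
\end{enumerate}
\end{theorem}

Thus, for fixed $d$ and along any sequence of annuli, weights and sets,
$X$ is asymptotically standard normal if and only if
$\sigma\to\infty$. The two regimes of \cite{ZG} are special cases.

\begin{corollary}\label{cor:regimes}
The following estimates are uniform in $r>0$.
\begin{enumerate}
\item[(a)] For fixed $q$ and $\eta\downarrow0$, the vector $Y$ in
\eqref{eq:Y} satisfies
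\[
 d_{\mathcal C}(Y)\asymp_q\eta^{1/2},\qquad d_W(Y)\asymp_q\eta^{1/2}.
\]
The first estimate remains true with rectangles in place of convex
sets, and both remain true under exact marginal normalization.
\item[(b)] Let $q=e^{-h}$ and $B_j=\{z:-h^{-1}\log|z|\in I_j\}$, where
the $I_j$ are fixed disjoint nonempty open intervals with closures in
$(0,1)$. Then $d_{\mathcal C}(X)\asymp d_W(X)\asymp\sqrt h$ as
$h\downarrow0$.
\end{enumerate}
\end{corollary}

Our second theorem solves the representation problem for every weight.
Put $L=-\log q^2$, and let $\langle x\rangle\in[0,L)$ be the residue of
$x\in\R$ modulo $L$.

\begin{theorem}[Law of the moduli]\label{thm:law}
Let $(E_k)_{k\in\Z\setminus\{0\}}$ be independent exponential variables
of mean one, and define
\[
 X_k=\Bigl\langle\frac{E_k}k\Bigr\rangle\quad(k\ne0),\qquad
 X_0=\Bigl\langle\log r-\sum_{k\ge1}\frac{E_k-E_{-k}}k\Bigr\rangle.
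\]
Then the point process $\{|z|^2:F(z)=0\}$ has the same law as
$\{e^{-X_k}:k\in\Z\}$.
\end{theorem}

In particular, the count in a rotation-invariant set is distributed as
a sum of independent Bernoulli variables, not involving $r$, plus one
more indicator.

\begin{corollary}\label{cor:coupling}
One can couple $F$ with two independent copies of the disk series,
having $M_\pm(t)$ zeros in $\{|z|<t\}$, so that almost surely, for all
$q<s<\sqrt q<t<1$,
\[
 \max\{|N_-(s)-M_-(q/s)|,\ |N_+(t)-M_+(t)|\}
 \le1+M_-(\sqrt q)+M_+(\sqrt q).
\]
\end{corollary}

The right side is free of $s$ and $t$ and has all exponential moments.
By comparison, the coupling through common Gaussian coefficients has
an error variance of order $(1-t^2)^{-1/2}$ \cite[Theorem~1.2]{ZG}.
Theorem~\ref{thm:law} concerns only the moduli. We do not know whether
one can delete a single zero so that the remaining zeros, arguments
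included, are determinantal. We have not optimized the dependence on
$d$ in Theorem~\ref{thm:main}.

For determinantal processes, central limit theorems go back to Costin
and Lebowitz \cite{CL} and Soshnikov \cite{Sos}. Forrester and Lebowitz
\cite{FL} prove a local theorem for one count, and Ghosh, Liggett and
Pemantle \cite{GLP} a multivariate central limit theorem for strongly
Rayleigh laws. Independence of the moduli in rotation-invariant
determinantal models originates with Kostlan \cite{Kos}. Window counts
for the determinantal half-plane Hardy--Szeg\H{o} zeros are studied in
\cite{AGZ,AFH,Chen}. These results do not apply directly to $F$, whose
correlations are products of permanents and determinants. Indeed,
Abreu \cite{Abr} shows that, under a nondegeneracy assumption,
Hermitian determinantal zeros characterize the disk series up to
multipliers and univalent changes of variable.

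\subsection*{Outline of the proofs}

In the disk, Peres and Vir\'ag convert a permanent times a determinant
into a single determinant by Borchardt's identity. We prove an elliptic
version with an additional bordered determinant. Inserted in the
correlation formula of \cite{KS}, it gives
\[
 \E\prod_{F(z)=0}g(z)=\sum_{\lambda\in(2\pi i/L)\Z}
       r^\lambda\,\Delta\bigl(g|z|^{2\lambda}\bigr),
\]
where $\Delta(f)$ is the determinant of multiplication by $f$
compressed to the Laurent monomials. For radial $g$ the matrices are
diagonal, and Fourier inversion yields Theorem~\ref{thm:law}.

For general $g$ we separate the constant monomial and compare with the
determinantal process of the remaining monomials. The main point is
that a finitely valued phase cannot cancel the oscillation of
$|z|^{2\lambda}$ near the boundary. Each term therefore decays
exponentially in both $|\lambda|$ and the variance of the phase. The
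comparison error also carries a factor $\|g-1\|_\infty$, which produces
the rate $1/\sigma$. A saddle-point argument of the classical
Cram\'er--Richter type completes the proof.

Section~\ref{sec:corr} proves the algebraic identity, and
Section~\ref{sec:law} the generating formula and Theorem~\ref{thm:law}.
Section~\ref{sec:compare} contains the comparison.
Section~\ref{sec:limit} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:regimes}.

\section{Zero correlations and an elliptic Borchardt identity}\label{sec:corr}

\subsection{The correlation functions}

Put $p=q^2=e^{-L}$. We use the coordinates $z=e^{-x/2+i\vartheta}$,
$0<x<L$, and the measure
\[
 d\mu=\frac{dx\,d\vartheta}{2\pi}=\frac{dA(z)}{\pi|z|^2},
\]
where $dA$ is area. The function
$\theta(u)=\prod_{j\ge0}(1-p^ju)(1-p^{j+1}/u)$ satisfies
$\theta(pu)=\theta(1/u)=-\theta(u)/u$. For $R>0$ and $p<|u|<1$, set
\begin{align*}
 S(u;R)&=\sum_{k\in\Z}\frac{u^k}{1+Rp^k}
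   =\frac{\theta(-Ru)}{\theta(-R)\theta(u)}\prod_{j\ge1}(1-p^j)^2,\\
 \zeta(u)&=\sum_{k\ne0}\frac{u^k}{1-p^k}
   =\sum_{j\ge0}\frac{p^ju}{1-p^ju}-\sum_{j\ge1}\frac{p^j}{u-p^j},\\
 P(u)&=u\zeta'(u)=\sum_{j\in\Z}\frac{p^ju}{(1-p^ju)^2}.
\end{align*}
The product formula for $S$ is classical; see \cite[Section~1.1]{KS}.
The right sides are meromorphic on $\mathbb C\setminus\{0\}$, with poles
only on $p^\Z$, and they give
\begin{equation}\label{eq:periods}
 S(pu;R)=-S(u;R)/R,\qquad \zeta(pu)=\zeta(u)+1,\qquad P(pu)=P(u).
\end{equation}
As $\epsilon\to0$,
\begin{equation}\label{eq:poles}
 S(e^\epsilon;R)=-\epsilon^{-1}-\beta(R)+O(\epsilon),\quad
 \zeta(e^\epsilon)=-\epsilon^{-1}+O(1),\quad
 P(e^\epsilon)=\epsilon^{-2}+O(1).
\end{equation}
Here $\beta(1/R)=-\beta(R)$, because $S(1/u;1/R)=-S(u;R)$.

Given $z_1,\dots,z_n\in\A$, let $\Pi=\prod_j|z_j|^2$ and $R=r\Pi$.
Katori and Shirai \cite[Section~1.3]{KS} prove that the $n$-point
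correlation function of the zeros, relative to $dA/\pi$, is
\[
 \frac{\theta(-r)}{\theta(-r\Pi^2)}
 \det[S(z_i\bar z_j;R)]\,\per[S(z_i\bar z_j;R)].
\]
By Frobenius' determinant formula \cite{Fro}, for every $R'>0$ the
determinant $\det[S(z_i\bar z_j;R')]$ equals
$\theta(-R'\Pi)/\theta(-R')$ times a factor independent of $R'$.
Passing from $R'=R$ to $R'=1/R$ therefore multiplies it by
$\Pi\,\theta(-r)/\theta(-r\Pi^2)$. So the correlation functions
relative to $\mu$ are
\begin{equation}\label{eq:rho}
 \rho_n(z_1,\dots,z_n)=\det[S(z_i\bar z_j;1/R)]\,\per[S(z_i\bar z_j;R)],
 \qquad R=r\prod_j|z_j|^2.
\end{equation}

\subsection{The identity}

Put
\[
 \Lambda=\frac{2\pi i}L\Z,\qquad
 \gamma(\lambda)=\frac{\pi\lambda}{\sin\pi\lambda}
   =\prod_{k\ge1}\Bigl(1-\frac{\lambda^2}{k^2}\Bigr)^{-1}.
\]
On $\Lambda$ the function $\gamma$ is positive and decays exponentially.
It is the Fourier transform of the logistic density $e^y/(1+e^y)^2$,
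so Poisson summation gives
\begin{equation}\label{eq:omega}
 \omega(R):=\sum_{k\in\Z}\frac{Rp^k}{(1+Rp^k)^2}
 =\frac1L\sum_{\lambda\in\Lambda}\gamma(\lambda)R^\lambda.
\end{equation}
For variables $u_1,\dots,u_n,v_1,\dots,v_n$, define a polynomial in
$\lambda$ by
\[
 Q_n(\lambda)=-\det\begin{pmatrix}
 [P(u_iv_j)+\lambda\zeta(u_iv_j)]_{i,j=1}^n&\mathbf1\\
 \mathbf1^T&0\end{pmatrix},
\]
where $\mathbf1$ is a column of ones. Equivalently, $Q_n(\lambda)$ is
the coefficient of $t$ in $\det[P(u_iv_j)+\lambda\zeta(u_iv_j)+t]$.

\begin{lemma}\label{lem:borchardt}
Let $D=R\,\partial/\partial R$. For $n\ge1$ and $R>0$,
\begin{equation}\label{eq:borchardt}
 \det[S(u_iv_j;1/R)]\,\per[S(u_iv_j;R)]
 =\det[P(u_iv_j)]+Q_n(D)\,\omega(R).
\end{equation}
\end{lemma}

\begin{proof}
We need the classical degenerate Fay identity
\begin{equation}\label{eq:fay}
 S(u;R)S(v;R)=\{1+\zeta(u)+\zeta(v)+D\}\,S(uv;R).
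\end{equation}
To check it, put $b_k=(1+Rp^k)^{-1}$ and compare the coefficients of
$u^kv^l$. For $k=l$ the identity reads $b_k^2=b_k+Db_k$. For $k\ne l$
it reads $b_kb_l=(p^lb_l-p^kb_k)/(p^l-p^k)$. Both are immediate.

Call the two sides of \eqref{eq:borchardt} $G_n$ and $H_n$. By
\eqref{eq:periods} and \eqref{eq:poles}, the function
$S(u;1/R)S(u;R)-P(u)$ is invariant under $u\mapsto pu$ and has no
poles. It therefore equals its constant Laurent coefficient, which is
$\omega(R)$. Since $Q_1=1$, this proves $G_1=H_1$.

Let $n\ge2$, and regard both sides as functions of $u_1$, with the
other variables generic. Both are invariant under $u_1\mapsto pu_1$;
in $Q_n$, this substitution adds a multiple of the last row to the
first. Their poles lie at $u_1v_j\in p^\Z$. Both sides are alternating
in the $v_j$, so it suffices to examine $u_1=e^\epsilon/v_1$.

Let $\mathsf S=[S(u_iv_j;R)]$ and $\mathsf A=[S(u_iv_j;1/R)]$, and let
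a prime denote deletion of the first row and column. Expansion along
that row and column gives
\begin{align*}
 \per\mathsf S&=\mathsf S_{11}\per\mathsf S'
   +\sum_{i,j\ge2}\mathsf S_{i1}\mathsf S_{1j}
      \frac{\partial\per\mathsf S'}{\partial\mathsf S_{ij}},\\
 \det\mathsf A&=\mathsf A_{11}\det\mathsf A'
   -\sum_{i,j\ge2}\mathsf A_{i1}\mathsf A_{1j}
      \frac{\partial\det\mathsf A'}{\partial\mathsf A_{ij}}.
\end{align*}
At $\epsilon=0$ we have $(u_iv_1)(u_1v_j)=u_iv_j$. Hence \eqref{eq:fay}
applies to $\mathsf S_{i1}\mathsf S_{1j}$ and, with $-D$ in place of
$D$, to $\mathsf A_{i1}\mathsf A_{1j}$. Put
$\chi=n-1+\sum_{i\ge2}\{\zeta(u_iv_1)+\zeta(v_i/v_1)\}$. Linearity in
each row and column and the chain rule yield
\begin{align*}
 \per\mathsf S&=(-\epsilon^{-1}-\beta(R)+\chi+D)\per\mathsf S'+O(\epsilon),\\
 \det\mathsf A&=(-\epsilon^{-1}+\beta(R)-\chi+D)\det\mathsf A'+O(\epsilon).
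\end{align*}
Multiplying, we obtain
\[
 G_n=(\epsilon^{-2}-\epsilon^{-1}D)\,G_{n-1}+O(1),
\]
where $G_{n-1}$ involves the indices $2,\dots,n$.

In the two determinants defining $H_n$, only the $(1,1)$ entry is
singular, and its cofactor does not involve $u_1$. Since $D$
annihilates $\det[P(u_iv_j)]_{i,j\ge2}$, \eqref{eq:poles} gives
$H_n=(\epsilon^{-2}-\epsilon^{-1}D)H_{n-1}+O(1)$. By induction
$G_n-H_n$ has no poles, so it is constant in $u_1$. It vanishes at
$u_1=u_2$, and hence identically.
\end{proof}

\section{The generating functional and the law of the moduli}\label{sec:law}

\subsection{The generating functional}

The functions
\[
 \phi_0=L^{-1/2},\qquad
 \phi_k(z)=\Bigl(\frac k{1-p^k}\Bigr)^{1/2}z^k\quad(k\ne0)
\]
are orthonormal in $L^2(\mu)$. For a bounded function $f$ and a set
$I\subset\Z$ with $n$ elements, put
\[
 T_I(f)=\Bigl[\int f\phi_l\bar\phi_k\,d\mu\Bigr]_{k,l\in I},\qquad
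 \Phi_I=\det[\phi_k(z_j)]_{k\in I,\,j\le n}.
\]
Andr\'eief's identity states that
\begin{equation}\label{eq:andreief}
 \det T_I(f)=\frac1{n!}\int\prod_jf(z_j)\,|\Phi_I|^2\,d\mu^{\otimes n}.
\end{equation}
We write $T_n$ for $T_I$ with $I=\{|k|\le n\}$, and $T_n^\circ$ for
$T_I$ with $I=\{0<|k|\le n\}$. For $\lambda\in\Lambda$, let
$e_\lambda(z)=|z|^{2\lambda}=e^{-\lambda x}$. This function has modulus
one.

\begin{proposition}\label{prop:gen}
Let $g:\A\to\mathbb C$ be a bounded Borel function equal to $1$ outside
a compact set. For each $\lambda\in\Lambda$ the limits
\[
 \Delta(ge_\lambda)=\lim_{n\to\infty}\det T_n(ge_\lambda),\qquad
 \Delta^\circ(ge_\lambda)=\lim_{n\to\infty}\det T_n^\circ(ge_\lambda)
\]
exist. Moreover, with absolute convergence on both sides,
\begin{equation}\label{eq:gen}
 \E\prod_{F(z)=0}g(z)=\sum_{\lambda\in\Lambda}r^\lambda\Delta(ge_\lambda).
\end{equation}
\end{proposition}

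\begin{proof}
The kernel $P(z\bar w)+\lambda\zeta(z\bar w)+t$ equals
$\sum_k\alpha_k\phi_k(z)\overline{\phi_k(w)}$, where $\alpha_0=tL$ and
$\alpha_k=1+\lambda/k$ for $k\ne0$. By the Cauchy--Binet formula, its
determinant at $z_1,\dots,z_n$ is
$\sum_{|I|=n}|\Phi_I|^2\prod_{k\in I}\alpha_k$. Combining this with
\eqref{eq:rho}, \eqref{eq:omega} and Lemma~\ref{lem:borchardt} gives
\begin{equation}\label{eq:rho-series}
 \rho_n=\sum_{\lambda\in\Lambda}r^\lambda\prod_je_\lambda(z_j)
      \sum_{|I|=n}\gamma_I(\lambda)|\Phi_I|^2,
\end{equation}
where $\gamma_I(0)=1$ and
\[
 \gamma_I(\lambda)=\mathbf1_{\{0\in I\}}\,\gamma(\lambda)
     \prod_{k\in I\setminus\{0\}}(1+\lambda/k)\qquad(\lambda\ne0).
\]

Since $g-1$ has compact support,
$\int|g-1||\phi_k|^2d\mu\le C\kappa^{|k|}$ for some $C$ and $\kappa<1$
depending on $g$ and $q$. By \eqref{eq:andreief} and Hadamard's
inequality,
\begin{equation}\label{eq:hadamard}
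 |\det T_I((g-1)e_\lambda)|\le\det T_I(|g-1|)\le\prod_{k\in I}C\kappa^{|k|}.
\end{equation}
Consequently
\[
 \sum_I|\gamma_I(\lambda)|\det T_I(|g-1|)
 \le\gamma(\lambda)\prod_{k\in\Z}\{1+C(1+|\lambda|)\kappa^{|k|}\}
 \le\gamma(\lambda)e^{C'\log^2(2+|\lambda|)},
\]
which is summable over $\Lambda$. We may therefore expand
$\prod(1+(g-1))$ and integrate \eqref{eq:rho-series} term by term:
\begin{equation}\label{eq:minors}
 \E\prod_{F(z)=0}g(z)=\sum_{\lambda\in\Lambda}r^\lambda
    \sum_I\gamma_I(\lambda)\det T_I((g-1)e_\lambda).
\end{equation}

The matrix $T_n(e_\lambda)$ is diagonal. Since $e^{-\lambda L}=1$, its
entries are
\begin{equation}\label{eq:diag}
 t_0=\mathbf1_{\{\lambda=0\}},\qquad t_k=\frac k{k+\lambda}\quad(k\ne0).
\end{equation}
Hence
\[
 \det T_n(ge_\lambda)=\sum_{I\subset\{-n,\dots,n\}}
   \det T_I((g-1)e_\lambda)\prod_{|k|\le n,\ k\notin I}t_k.
\]
The last product has modulus at most one and tends to
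$\gamma_I(\lambda)$. By \eqref{eq:hadamard} and dominated convergence,
$\Delta(ge_\lambda)$ exists and equals the inner sum in
\eqref{eq:minors}. The same argument without the index $0$ shows that
$\Delta^\circ(ge_\lambda)$ exists.
\end{proof}

\subsection{Radial counts}

Summing the density of $E_k/k$ over its translates by $L\Z$ shows that,
for $k\ne0$,
\begin{equation}\label{eq:density}
 X_k\text{ has density }\frac{ke^{-kx}}{1-p^k}=|\phi_k|^2\text{ on }(0,L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The series $\Xi=\sum_{k\ge1}(E_k-E_{-k})/k$ converges almost surely,
since its terms are independent and centered, with summable variances.
Its law has a density, so $X_0\ne0$ almost surely. By
\eqref{eq:density} and the Borel--Cantelli lemma, $\{X_k\}$ is locally
finite in $(0,L)$.

Let $g=g(x)$ be smooth, with $0<g\le1$ and $g=1$ near $0$ and $L$. Its
periodic extension has the absolutely convergent Fourier series
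$\sum_\lambda\hat g(\lambda)e^{\lambda x}$, where
$\hat g(\lambda)=L^{-1}\int ge_\lambda\,d\mu$. The matrix
$T_n(ge_\lambda)$ is diagonal. Its entry at $0$ is $\hat g(\lambda)$,
and its entry at $k\ne0$ is $\E[g(X_k)e^{-\lambda E_k/k}]$.
Independence and bounded convergence give
\[
 \Delta(ge_\lambda)=\hat g(\lambda)\,
    \E\Bigl[e^{-\lambda\Xi}\prod_{k\ne0}g(X_k)\Bigr].
\]
Since $\sum_\lambda\hat g(\lambda)e^{\lambda(\log r-\Xi)}=g(X_0)$,
formula \eqref{eq:gen} becomes
\[
 \E\prod_{F(z)=0}g(-\log|z|^2)=\E\prod_{k\in\Z}g(X_k).
\]
These Laplace functionals determine the law of a point process on
$(0,L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coupling}]
Given $(E_k)$, sample the three functions independently from their
conditional laws, given that their squared zero moduli are
$\{e^{-X_k}\}_{k\in\Z}$ and $\{e^{-E_{\pm k}/k}\}_{k\ge1}$,
respectively. By Theorem~\ref{thm:law} and \cite[Theorem~2]{PV}, the
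marginal laws are correct and the two disk series are independent.

Suppose that $E_k/|k|<L/2$. Then $X_k=E_k/k$ if $k>0$, and
$X_k=L-E_k/|k|$ if $k<0$. Such an index contributes equally to $N_+(t)$
and $M_+(t)$, and equally to $N_-(s)$ and $M_-(q/s)$. The other
indices, including $k=0$, almost surely number
$1+M_-(\sqrt q)+M_+(\sqrt q)$. Each changes either difference by at
most one.
\end{proof}

\section{Comparison with a determinantal process}\label{sec:compare}

From now on, $c$, $C$ and implicit constants depend only on $d$ unless
indicated otherwise. A \emph{test function} is a bounded complex Borel
function with compact support in $\A$. For a test function $f$, put
\[
 \M(f)=\E e^{Z(f)},\qquad \M^\circ(f)=\Delta^\circ(e^f).
\]
Thus $\M^\circ$ is the Laplace functional of the determinantal process
with kernel
\[
 K(z,w)=\sum_{k\ne0}\phi_k(z)\overline{\phi_k(w)}=P(z\bar w).
\]
Define
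\[
 m^\circ(f)=\int f(z)K(z,z)\,d\mu,\qquad
 V(f)=\frac12\iint|f(z)-f(w)|^2|K(z,w)|^2\,d\mu\,d\mu,
\]
and define $W(f)$ like $V(f)$, with $(f(z)-f(w))^2$ in place of
$|f(z)-f(w)|^2$.

Let $K_n$ be the orthogonal projection onto
$\mathcal H_n=\operatorname{span}\{\phi_k:0<|k|\le n\}$. Form $V_n$ and
$W_n$ from its kernel in the same way. For bounded $f$,
\[
 V_n(f)=\|(1-K_n)fK_n\|_{\mathrm{HS}}^2,\qquad
 W_n(f)=\tr\bigl(K_nf(1-K_n)fK_n\bigr).
\]
Fatou's lemma gives $V(f)\le\liminf V_n(f)$. For test functions,
expanding the squares and using the locally uniform convergence
$K_n\to K$ gives $V_n\to V$ and $W_n\to W$.

\subsection{Determinant estimates}

The first lemma is a standard type of cumulant bound for projection
kernels; compare \cite{Sos,BD}.

\begin{lemma}\label{lem:expansion}
There is an absolute constant $\epsilon_0\in(0,10^{-3}]$ such that, for
test functions with $\|f\|_\infty\le\epsilon_0$,
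\[
 \M^\circ(f)=\exp\{m^\circ(f)+\tfrac12W(f)+\mathcal R(f)\},\qquad
 |\mathcal R(f)|\le C\|f\|_\infty V(f).
\]
The remainder is holomorphic on finite-dimensional spaces of test
functions and is real for real $f$.
\end{lemma}

\begin{proof}
For $0\le t\le1$, let $A_t=K_ne^{tf}K_n$ act on $\mathcal H_n$. If
$\|f\|_\infty$ is small, then $\|A_t^{-1}-1\|\le C\|f\|_\infty$. Since
$A_t'=A_tK_nfK_n+K_ne^{tf}(1-K_n)fK_n$,
\[
 \frac d{dt}\log\det A_t=\tr(K_nfK_n)
   +\tr\bigl(A_t^{-1}K_ne^{tf}(1-K_n)fK_n\bigr).
\]
The double-integral form of $V_n$ shows that
$V_n(e^{tf}-tf)\le C\|f\|_\infty^2V_n(f)$. By the Cauchy--Schwarz
inequality for Hilbert--Schmidt operators, the last trace is
$tW_n(f)+O(\|f\|_\infty V_n(f))$. Now integrate in $t$ and let
$n\to\infty$. The logarithms are holomorphic, locally bounded and zero
at $f=0$, and their exponentials converge. By Montel's theorem they
converge to a holomorphic limit.
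\end{proof}

\begin{lemma}\label{lem:det}
Let $a$ be real with $\|a\|_\infty\le1$. For bounded $f$, let
$V_n^a(f)$ be the analogue of $V_n(f)$ for the subspace $\mathcal H_n$
of $L^2(e^a\mu)$. Then
\begin{equation}\label{eq:tilt}
 \tfrac18V_n(f)\le V_n^a(f)\le8V_n(f).
\end{equation}
If $|u|=1$ on $\A$, then
\begin{align*}
 |\det T_n^\circ(e^au)|&\le e^{-V_n(u)/16}\det T_n^\circ(e^a),\\
 \|\adj T_n^\circ(e^au)\|&\le5e^{-V_n(u)/16}\det T_n^\circ(e^a),
\end{align*}
where $\adj$ is the adjugate and $\|\cdot\|$ is the operator norm.
\end{lemma}

\begin{proof}
Choose a basis $(\psi_j)$ of $\mathcal H_n$ that is orthogonal for both
$\mu$ and $e^a\mu$. Each of $V_n(f)$ and $V_n^a(f)$ equals
$\sum_j\dist(f\psi_j,\mathcal H_n)^2/\|\psi_j\|^2$, computed in the
corresponding norm. The squared norms differ by a factor of at most
$e$, and $e^2<8$. This proves \eqref{eq:tilt}.

Let $T=T_n^\circ(e^a)$ and write $T_n^\circ(e^au)=T^{1/2}UT^{1/2}$.
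Then $U$ represents the compression of multiplication by $u$ to
$\mathcal H_n\subset L^2(e^a\mu)$. Its singular values satisfy
$s_j\le1$ and $\sum_j(1-s_j^2)=V_n^a(u)\ge V_n(u)/8$. The inequality
$s\le e^{-(1-s^2)/2}$ gives the bound for the determinant. The norm of
$\adj U$ is the product of all but the least $s_j$, so it is at most
$e^{1/2-V_n(u)/16}$. Finally,
$\adj(T^{1/2}UT^{1/2})=(\det T)\,T^{-1/2}(\adj U)T^{-1/2}$, while
$\|T^{-1}\|\le e$ and $e^{3/2}<5$.
\end{proof}

\subsection{Absence of phase cancellation}

Call a real test function $b$ \emph{admissible} if it takes at most
$d+1$ values, or if $\|b\|_\infty\le10^{-3}$.

\begin{lemma}\label{lem:phase}
For admissible $b$ and $\lambda\in\Lambda$,
\[
 V(e^{ib}e_\lambda)\ge c\{V(e^{ib})+|\lambda|\}-C.
\]
\end{lemma}

\begin{proof}
Put $u=e^{ib}e_\lambda$. By \eqref{eq:diag},
\[
 V(e_\lambda)\le\sum_{k\ne0}(1-|t_k|^2)
 =\sum_{k\ne0}\frac{|\lambda|^2}{k^2+|\lambda|^2}\le\pi|\lambda|.
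\]
All three functions are unimodular, so
$V(e^{ib})\le2V(u)+2\pi|\lambda|$. It is therefore enough to prove
$V(u)\ge c|\lambda|$ when $|\lambda|\ge1$.

Let $\delta=1/(20|\lambda|)$. Since $|\lambda|\ge2\pi/L$, we have
$2\delta\le\min(1,L)/10$. Consider a box $Q$ given by $0<x<\delta$,
with $\vartheta$ in an arc of length $\delta$. For $z,w\in Q$ we can
write $z\bar w=e^{-s}$ with $0<|s|\le2\delta$, and then
\[
 K(z,w)=\sum_{j\in\Z}\frac1{4\sinh^2((s+jL)/2)}.
\]
The term $j=0$ has modulus at least $1/(2|s|^2)$. For $j\ne0$ we have
$|2\sinh((s+jL)/2)|\ge|j|L/2$, so these terms total at most
$14/L^2\le0.14/|s|^2$. Hence $|K|\ge1/(16\delta^2)$ on $Q\times Q$.

We claim that $|u(z)-u(w)|\ge c$ on a subset of $Q\times Q$ of measure
at least $c\mu(Q)^2$. Suppose first that $b$ takes at most $d+1$
values. It is then constant on a set $A\subset Q$ with
$\mu(A)\ge\mu(Q)/(d+1)$. For each $z\in A$, at least half of $A$
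consists of points $w$ with $|x(z)-x(w)|\ge\delta/(4d+4)$. For these
pairs $|\lambda|\,|x(z)-x(w)|$ lies between $1/(80d+80)$ and $1/20$,
which proves the claim. Suppose instead that $\|b\|_\infty\le10^{-3}$.
The pairs with $|x(z)-x(w)|\ge\delta/2$ form a quarter of $Q\times Q$,
and for them $|u(z)-u(w)|\ge2\sin(1/80)-2\cdot10^{-3}>10^{-2}$.

Since $\mu(Q)=\delta^2/(2\pi)$, the set $Q\times Q$ contributes at
least $c$ to $V(u)$. There are $\lfloor2\pi/\delta\rfloor\ge|\lambda|$
disjoint boxes.
\end{proof}

\subsection{The uniform comparison}

\begin{proposition}\label{prop:compare}
Let $f=a+ib$ be a test function, with $a$ real, $\|a\|_\infty\le1$, and
$b$ admissible. Then, for all $q$ and $r$,
\begin{align}
 |\M^\circ(f)|&\le\M^\circ(a)\,e^{-cV(e^{ib})},\label{eq:decay}\\
 |\M(f)-\M^\circ(f)|&\le C\|f\|_\infty\,\M^\circ(a)\,e^{-cV(e^{ib})}.
 \label{eq:compare}
\end{align}
\end{proposition}

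\begin{proof}
The first bound follows from Lemma~\ref{lem:det} as $n\to\infty$. Put
$g=e^f$, so that $\|g-1\|_\infty\le C\min(1,\|f\|_\infty)$. By
Lemmas~\ref{lem:det} and~\ref{lem:phase}, with
$\varepsilon=e^{-cV(e^{ib})}$,
\begin{equation}\label{eq:modes}
 |\Delta^\circ(ge_\lambda)|+\limsup_n\|\adj T_n^\circ(ge_\lambda)\|
 \le C\M^\circ(a)\,\varepsilon\,e^{-c|\lambda|}.
\end{equation}
Note also that $\sum_{\lambda\in\Lambda}e^{-c|\lambda|}\le C(1+L)$.
Expansion along the row and column of index $0$ gives
\begin{equation}\label{eq:border}
 \det T_n(ge_\lambda)=\hat g(\lambda)\det T_n^\circ(ge_\lambda)
   -\mathbf u^T\bigl(\adj T_n^\circ(ge_\lambda)\bigr)\mathbf v,
\end{equation}
where $\hat g(\lambda)=L^{-1}\int ge_\lambda\,d\mu$. Since $e_\lambda$
is radial, the two vectors have entries
\[
 \mathbf u_k=L^{-1/2}\int(g-1)e_\lambda\phi_k\,d\mu,\qquad
 \mathbf v_k=L^{-1/2}\int(g-1)e_\lambda\bar\phi_k\,d\mu.
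\]

\medskip\noindent\textit{The adjugate term.}
For every bounded function $h$,
\begin{equation}\label{eq:bessel}
 \sum_{k\ne0}\Bigl|\int h\bar\phi_k\,d\mu\Bigr|^2\le\min(L,8)\,\|h\|_\infty^2.
\end{equation}
The bound with $L$ is Bessel's inequality. For the other, let $h_k(x)$
be the $k$th angular Fourier coefficient of $h$. For $k\ge1$ we have
$X_k\le E_k$, so $\E e^{X_k/2}\le2$. By \eqref{eq:density} and
Cauchy--Schwarz,
\[
 \Bigl|\int h\bar\phi_k\,d\mu\Bigr|^2\le2\int_0^L|h_k(x)|^2e^{-x/2}\,dx.
\]
By Parseval's identity, the sum over $k\ge1$ is at most
$4\|h\|_\infty^2$. Negative $k$ are treated in the same way, with
$L-x$ in place of $x$. This proves \eqref{eq:bessel}.

Thus $|\mathbf u||\mathbf v|\le\min(1,8/L)\|g-1\|_\infty^2$. Let
$n\to\infty$ in \eqref{eq:border} and sum over $\lambda$, using
\eqref{eq:gen} and \eqref{eq:modes}. Since $(1+L)\min(1,8/L)\le9$,
\[
 \M(f)=\sum_{\lambda\in\Lambda}r^\lambda\hat g(\lambda)\Delta^\circ(ge_\lambda)
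   +O\bigl(\|f\|_\infty\M^\circ(a)\varepsilon\bigr).
\]

\medskip\noindent\textit{The remaining sum.}
Writing $g=1+(g-1)$ in $\hat g(\lambda)$ turns this sum into
\[
 \M^\circ(f)+\int(g-1)\,\psi(\log r-x)\,d\mu,\qquad
 \psi(y)=\frac1L\sum_{\lambda\in\Lambda}e^{\lambda y}\Delta^\circ(ge_\lambda).
\]
It suffices to prove that
\begin{equation}\label{eq:psi}
 \int_0^L|\psi|\,dy\le C\M^\circ(a)\,\varepsilon^{2/3}.
\end{equation}
By \eqref{eq:modes}, $|\psi|\le C(1+1/L)\M^\circ(a)\varepsilon$. This
gives \eqref{eq:psi} when $L\le1$.

Let $L>1$, and let $\tilde x$ be the representative of $x$ modulo $L$
in $[-L/2,L/2)$. With $I=\{0<|k|\le n\}$, let $\nu_n$ be the image on
$\R/L\Z$ of the complex measure
\[
 \frac1{(2n)!}\prod_jg(z_j)\,|\Phi_I|^2\,d\mu^{\otimes2n}
\]
under the map $\Xi_n=\sum_j\tilde x(z_j)$. The variation of this
measure on $\A^{2n}$ is $\det T_n^\circ(e^a)$ times a probability law,
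namely that of the determinantal process of the subspace
$\mathcal H_n\subset L^2(e^a\mu)$. Under this law,
\[
 \Var\Xi_n=V_n^a(\tilde x)\le8\sum_{k\ne0}\int\tilde x^2|\phi_k|^2\,d\mu
 \le8\sum_{k\ne0}\E(E_k/k)^2\le C,
\]
by \eqref{eq:tilt} and \eqref{eq:density}. Chebyshev's inequality gives
points $y_n\in\R/L\Z$ such that
\[
 |\nu_n|\{y:\dist(y,y_n)>t\}\le Ct^{-2}\det T_n^\circ(e^a),\qquad t>0.
\]
The $\nu_n$ have bounded total variation. By \eqref{eq:andreief},
$\int e^{-\lambda y}d\nu_n=\det T_n^\circ(ge_\lambda)$, which tends to
$\Delta^\circ(ge_\lambda)$. Hence $\nu_n\to\psi\,dy$ weakly. Pass to a
subsequence with $y_n\to y_*$. Total variation is lower semicontinuous
on open sets, so the integral of $|\psi|$ over $\{\dist(y,y_*)>2t\}$
is at most $Ct^{-2}\M^\circ(a)$. Using the pointwise bound on the
complementary arc, we get
\[
 \int_0^L|\psi|\,dy\le C\M^\circ(a)\,(t\varepsilon+t^{-2}).
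\]
The choice $t=\varepsilon^{-1/3}$ proves \eqref{eq:psi}.
\end{proof}

\section{Optimal normal approximation}\label{sec:limit}

\subsection{Means, variances and linear statistics}

In this subsection we apply Proposition~\ref{prop:compare} with $d=1$,
so all constants are absolute.

\begin{lemma}\label{lem:moments}
For every real test function $f$,
\[
 |\E Z(f)-m^\circ(f)|+\bigl|\sqrt{\Var Z(f)}-\sqrt{V(f)}\bigr|
 \le C\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty=1$, and put $s=\sqrt{V(f)}$. For complex $t$ with
$|t|\le\epsilon_0/(1+s)$, Lemma~\ref{lem:expansion} and
\eqref{eq:compare} give
\[
 |e^{-tm^\circ(f)}\{\M(tf)-\M^\circ(tf)\}|\le C|t|.
\]
Cauchy's estimates for the first two derivatives at $t=0$ yield
\[
 \E\{Z(f)-m^\circ(f)\}=O(1),\qquad
 \E\{Z(f)-m^\circ(f)\}^2=s^2+O(1+s).
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
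Keep the notation of the last proof. By Lemma~\ref{lem:moments} we may
assume that $s$ is large, since otherwise the bound is trivial. For
real $|t|\le c$ we have $V(e^{itf})\ge t^2s^2/2$. Hence
Lemma~\ref{lem:expansion} and \eqref{eq:compare} give
\[
 |e^{-itm^\circ(f)}\M(itf)-e^{-t^2s^2/2}|
 \le C|t|(1+t^2s^2)e^{-ct^2s^2}.
\]
By Esseen's smoothing inequality, $(Z(f)-m^\circ(f))/s$ is within
$C/s$ of the standard normal law in Kolmogorov distance. By
Lemma~\ref{lem:moments}, passing to the exact mean and standard
deviation costs another $C/s$.
\end{proof}

\subsection{The local limit theorem}

For $\tau\in\mathbb C^d$, put $f_\tau=\sum_j\tau_j\mathbf1_{B_j}$.
Define a real vector $m_0$ and a real symmetric matrix $\Sigma_0$ by
$m^\circ(f_\tau)=\tau\cdot m_0$ and $W(f_\tau)=\tau\cdot\Sigma_0\tau$,
where the dot product is bilinear. Let $\sigma_0^2$ be the least
eigenvalue of $\Sigma_0$. Since $\|f_\tau\|_\infty\le|\tau|$,
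Lemma~\ref{lem:moments} gives $|\sigma-\sigma_0|\le C$ and, for large
$\sigma$,
\begin{equation}\label{eq:transfer}
 \Sigma_0^{-1/2}(\E N-m_0)=O(1/\sigma),\qquad
 \Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}=I_d+O(1/\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:transfer}, replacing $(\E N,\Sigma)$ by $(m_0,\Sigma_0)$
changes $|y|^2$ by $O((1+|y|^2)/\sigma)$ and $\log\det\Sigma$ by
$O(1/\sigma)$. So we may prove the statement with
$y=\Sigma_0^{-1/2}(\ell-m_0)$, $\Sigma_0$ and $\sigma_0$.

\medskip\noindent\textit{The domain of integration.}
With the convention $b_0=0$, let
\[
 \Omega=\Bigl\{b\in\R^d:|b_j-b_k|\le\frac{2\pi d}{d+1}
       \text{ for }0\le j,k\le d\Bigr\}.
\]
Any $d+1$ points of the unit circle leave a gap of length at least
$2\pi/(d+1)$. Cutting the circle in that gap shows that $\Omega$ meets
every class modulo $2\pi\Z^d$. Choose a Borel fundamental domain
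$\mathcal F\subset\Omega$. A point with $|b|<\pi/(d+1)$ has no other
representative in $\Omega$, so it lies in $\mathcal F$. On $\Omega$ we
have $|e^{ib_j}-e^{ib_k}|\ge c|b_j-b_k|$, and hence
\begin{equation}\label{eq:coercive}
 V(e^{if_b})\ge c\,b\cdot\Sigma_0b,\qquad b\in\mathcal F.
\end{equation}

\medskip\noindent\textit{The saddle point.}
For $s\in\mathbb C^d$ and $\tau=\Sigma_0^{-1/2}s$, put
\[
 \Psi(s)=e^{-\tau\cdot m_0}\M(f_\tau),\qquad
 \Psi^\circ(s)=e^{-\tau\cdot m_0}\M^\circ(f_\tau).
\]
Here $\|f_\tau\|_\infty\le|s|/\sigma_0$ and $V(f_\tau)=|s|^2$. For
$|s|\le\epsilon_0\sigma_0/2$, Lemma~\ref{lem:expansion} and Cauchy's
estimates give
\begin{equation}\label{eq:R}
 \Psi^\circ(s)=e^{s\cdot s/2+\mathcal R(s)},\qquad
 |\nabla^j\mathcal R(s)|\le C|s|^{3-j}/\sigma_0\quad(j=0,1,2).
\end{equation}
If $|y|\le c\sigma_0$, the map
$\alpha\mapsto y-\nabla\mathcal R(\alpha)$ is a contraction of the real
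ball $|\alpha|\le2|y|$. Let $\alpha$ be its fixed point. Then
\begin{equation}\label{eq:saddle}
 \log\Psi^\circ(\alpha)-\alpha\cdot y
 =-\frac{|y|^2}2+\frac{|\alpha-y|^2}2+\mathcal R(\alpha)
 =-\frac{|y|^2}2+O\Bigl(\frac{|y|^3}{\sigma_0}\Bigr).
\end{equation}
Fourier inversion on $\Z^d$ gives
\[
 \Prob(N=\ell)=\frac{\Psi^\circ(\alpha)e^{-\alpha\cdot y}}
                    {(2\pi)^d\sqrt{\det\Sigma_0}}
 \int_{\Sigma_0^{1/2}\mathcal F}
   \frac{\Psi(\alpha+iw)}{\Psi^\circ(\alpha)}\,e^{-iw\cdot y}\,dw.
\]

Each $f_b$ takes at most $d+1$ values and is therefore admissible. By
\eqref{eq:compare} and \eqref{eq:coercive}, replacing $\Psi$ by
$\Psi^\circ$ changes the integrand by at most
$C\sigma_0^{-1}(|\alpha|+|w|)e^{-c|w|^2}$. The domain contains a ball
$|w|\le c\sigma_0$. By \eqref{eq:decay}, the part outside this ball
then contributes $O(e^{-c'\sigma_0^2})$. On the ball, \eqref{eq:R} and
the equation $\alpha+\nabla\mathcal R(\alpha)=y$ give
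\[
 \frac{\Psi^\circ(\alpha+iw)}{\Psi^\circ(\alpha)}\,e^{-iw\cdot y}
 =\exp\Bigl\{-\frac{|w|^2}2
      +O\Bigl(\frac{(|\alpha|+|w|)|w|^2}{\sigma_0}\Bigr)\Bigr\}.
\]
For small $c$ the error in the exponent is at most $|w|^2/4$. The
integral thus equals $(2\pi)^{d/2}\{1+O((1+|y|)/\sigma_0)\}$. The last
error is below $1/2$ when $\sigma_0$ is large and $|y|/\sigma_0$ is
small. Together with \eqref{eq:saddle}, this proves the statement.
\end{proof}

\subsection{Two-sided distance bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\textit{Upper bounds.}
Since $d_{\mathcal C}(X)\le1$ and $d_W(X)\le2\sqrt d$, we may assume
that $\sigma$ is large. Let $U$ be uniform on $[-1/2,1/2]^d$ and
independent of $N$, and put $X'=X+\Sigma^{-1/2}U$. Then
$|X'-X|\le\sqrt d/\sigma$. Let $\varphi'$ and $\varphi$ denote the
densities of $X'$ and $G$. By part~(ii),
$\varphi'(y)=\varphi(y)\exp\{O((1+|y|^3)/\sigma)\}$ for
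$|y|\le c\sigma$. After decreasing $c$, we have on this ball
\[
 |\varphi'(y)-\varphi(y)|\le C\sigma^{-1}(1+|y|^3)e^{-|y|^2/4}.
\]
Both laws have bounded second moments, which control the exterior of
the ball. Hence
\[
 \int(1+|y|)\,|\varphi'-\varphi|\,dy\le C/\sigma.
\]
This bounds $d_{\mathcal C}(X')$ and $d_W(X')$, and the bound for
$d_W(X)$ follows at once. For $d_{\mathcal C}(X)$, apply the bound for
$X'$ to the inner and outer parallel sets of a convex set at distance
$\sqrt d/\sigma$. Then use the fact that the $\delta$-neighborhood of
the boundary of a convex set has Gaussian measure at most $C\delta$
\cite[Corollary~3.2]{BR}.

\medskip\noindent\textit{Lower bounds.}
Suppose that a random vector $X$ and a unit vector $\mathbf e$ are such
that $\mathbf e\cdot X$ lies in an arithmetic progression $\mathcal P$
of spacing $\delta$. Then
\begin{equation}\label{eq:lattice}
 \min\{d_{\mathcal C}(X),d_W(X)\}\ge c\min(1,\delta).
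\end{equation}
Indeed, $[-1,1]$ contains an interval of length $\min(1,\delta)/2$ that
misses $\mathcal P$, and the corresponding slab is convex. For $d_W$,
use the function $\dist(\mathbf e\cdot y,\mathcal P)$, which vanishes
at $X$ and has Gaussian mean at least $c\min(1,\delta)$.

Let $b$ be a unit eigenvector of $\Sigma_0$ for $\sigma_0^2$. The
numbers $0,b_1,\dots,b_d$ span an interval of length at least
$d^{-1/2}$, so they leave a gap of length at least $d^{-3/2}$. Let $B$
be the union of those $B_j$ for which this gap separates $b_j$ from
$0$. Then
\[
 |\mathbf1_B(z)-\mathbf1_B(w)|\le d^{3/2}|f_b(z)-f_b(w)|,
\]
so $V(\mathbf1_B)\le d^3\sigma_0^2$. By Lemma~\ref{lem:moments}, the
integer-valued variable $Z(B)$ has standard deviation at most
$C(1+\sigma)$. Its standardization has the form $\mathbf e\cdot X$ with
$|\mathbf e|=1$. Now apply \eqref{eq:lattice}.
\end{proof}

\subsection{Fixed and thinning annuli}

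\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
(a) We have $\min\{v(q/s),v(t)\}\asymp\eta^{-1}$. By
Corollary~\ref{cor:coupling}, $Y$ differs in $L^2$ by
$O_q(\eta^{1/2})$ from the standardized pair of disk counts, which has
mean zero and covariance $I_2$. Therefore, uniformly in $r$,
\begin{equation}\label{eq:Ymoments}
 \E Y=O_q(\eta^{1/2}),\qquad \Cov Y=I_2+O_q(\eta^{1/2}).
\end{equation}
In particular $\sigma^2\asymp\eta^{-1}$ for small $\eta$. Moreover
$Y=AX+\E Y$, where $AA^T=\Cov Y$. By Theorem~\ref{thm:main}(i), $Y$ is
within $O(\eta^{1/2})$ of $AG+\E Y$ in both distances. By
\eqref{eq:Ymoments}, this Gaussian vector is within $O_q(\eta^{1/2})$
of $G$.

One coordinate of $Y$ lies in a progression with spacing of order
$\eta^{1/2}$. So \eqref{eq:lattice} gives the lower bounds, and the slab
used there is a rectangle. Under exact marginal normalization,
\eqref{eq:Ymoments} and the order of the spacing are unchanged, so the
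same proof applies.

(b) For a real radial test function $f=f(x)$, the matrices
$T_n^\circ(f)$ are diagonal, so $V(f)=\sum_{k\ne0}\Var f(X_k)$. Here
$L=2h$, and $X_k/L$ has law $\pi_{hk}$, where $\pi_t$ is the
probability measure on $(0,1)$ with density proportional to $e^{-2ty}$.
Thus $h(\Sigma_0)_{ij}$ is a Riemann sum of mesh $h$, with one bounded
term omitted, for
\[
 \int_{\R}\{\pi_t(I_i\cap I_j)-\pi_t(I_i)\pi_t(I_j)\}\,dt.
\]
The integrand is continuous and decays exponentially, so the sums
converge. The limit is the matrix of \cite[Theorem~1.3]{ZG}. It is
positive definite, because no nonzero combination of the
$\mathbf1_{I_j}$ is constant on $(0,1)$. Hence
$\sigma=\sigma_0+O(1)\asymp h^{-1/2}$ for every weight, and
Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} L. D. Abreu, \emph{Rigidity of the Peres--Vir\'ag class},
arXiv:2611.03118.

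\bibitem{AFH} Q. Ai, X. Fang and S. Hou, \emph{Hardy--Szeg\H{o} point
processes: large deviations and strong Szeg\H{o} asymptotics},
arXiv:2608.17509.

\bibitem{AGZ} Q. Ai, F. Guo and Q. Zhou, \emph{A functional central
limit theorem for window counts of Hardy--Szeg\H{o} zeros},
arXiv:2609.06583.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal
Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem{BD} J. Breuer and M. Duits, \emph{The Nevai condition and a
local law of large numbers for orthogonal polynomial ensembles},
Adv. Math. \textbf{265} (2014), 441--484.

\bibitem{Chen} B. Chen, \emph{Endpoint and vanishing-density
asymptotics for Hardy--Szeg\H{o} zero counts}, arXiv:2609.08991.

\bibitem{CL} O. Costin and J. L. Lebowitz, \emph{Gaussian fluctuation
in random matrices}, Phys. Rev. Lett. \textbf{75} (1995), 69--72.

\bibitem{FL} P. J. Forrester and J. L. Lebowitz, \emph{Local central
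limit theorem for determinantal point processes}, J. Stat. Phys.
\textbf{157} (2014), 60--69.

\bibitem{Fro} G. Frobenius, \emph{\"Uber die elliptischen Functionen
zweiter Art}, J. Reine Angew. Math. \textbf{93} (1882), 53--68.

\bibitem{GLP} S. Ghosh, T. M. Liggett and R. Pemantle,
\emph{Multivariate CLT follows from strong Rayleigh property},
arXiv:1607.03036.

\bibitem{KS} M. Katori and T. Shirai, \emph{Zeros of the i.i.d.\
Gaussian Laurent series on an annulus: weighted Szeg\H{o} kernels and
permanental-determinantal point processes}, Comm. Math. Phys.
\textbf{392} (2022), 1099--1151.

\bibitem{Kos} E. Kostlan, \emph{On the spectra of Gaussian matrices},
Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\
Gaussian power series: a conformally invariant determinantal process},
Acta Math. \textbf{194} (2005), 1--35.

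\bibitem{Sos} A. Soshnikov, \emph{Gaussian limit for determinantal
random point fields}, Ann. Probab. \textbf{30} (2002), 171--187.

\bibitem{ZG} X. Zhu and F. Guo, \emph{Gaussian zero-count fluctuations
in annuli}, arXiv:2610.34229.

\end{thebibliography}

\end{document}
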